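\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Pathologies exist in every degree]{Zeroes of polynomials on definable hypersurfaces: pathologies exist in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{Z_d\}$ be any sequence of smooth compact hypersurfaces in $\R^{n-1}$. Basu, Lerario and Natarajan constructed a definable hypersurface $\Gamma\subset\RP^n$ such that, for $d$ in a subsequence, $Z_d$ is part of the zero set on $\Gamma$ of a polynomial of degree $d$. We remove the subsequence: there is a definable sphere $\Gamma$ on which, for \emph{every} $d\geq1$, the \emph{whole} zero set of some polynomial of degree $d$ is a copy of $Z_d$.

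We then ask whether $\Gamma$ can be real analytic. The answer depends on the width of $Z_d$, the least bound on its intersections with the lines of a parallel family that can be achieved by a diffeomorphism. If the width is $o(d^2)$, then every compact hypersurface of $\R^n$, $n\geq3$, has an analytic perturbation which works in all large degrees. If the width exceeds $d^{2+\eps}$ for all large $d$, then no analytic hypersurface works.

In particular, for $n\geq3$ the Betti numbers of $\Gamma\cap Z(p)$ can grow arbitrarily fast, in all large degrees, on a connected analytic $\Gamma$. For $n=2$ they cannot.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pathologies in every degree}
On a fixed algebraic hypersurface $\Gamma\subset\RP^n$, the Betti numbers of the zero set of a polynomial $p$ of degree $d$ are $O(d^{n-1})$. If $\Gamma$ is only definable in an o-minimal structure, they are still bounded by some function of $d$, but this function can be huge. For curves this was discovered by Gwo\'zdziewicz, Kurdyka and Parusi\'nski \cite{GKP}.

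Basu, Lerario and Natarajan \cite[Theorem 1]{BLN} went much further. Write $(X,M)\sim(Y,N)$ if some diffeomorphism $M\to N$ takes $X$ onto $Y$. Given smooth compact hypersurfaces $Z_d\subset\R^{n-1}$, they found a compact definable $\Gamma$, a disk $D\subset\Gamma$, and polynomials $p_j$ of degrees $d_j\to\infty$ with $(Z(p_j)\cap D,D)\sim(Z_{d_j},\R^{n-1})$.

The degrees $d_j$ are dictated by the construction and can be extremely sparse. This leaves open the possibility that every definable $\Gamma$ obeys a B\'ezout-type bound along \emph{some} sequence of degrees. Our first theorem excludes it.

A \emph{disk} in $\Gamma$ will be the interior of an embedded closed ball of dimension $n-1$. We say that $p$ \emph{cuts out $Z$ on $(\Gamma,D)$} if zero is a regular value of $p|_\Gamma$ and
\[
Z(p)\cap\Gamma\subset D,\qquad (Z(p)\cap D,D)\sim(Z,\R^{n-1}).
\]
Thus $p$ has no zeroes on $\Gamma$ other than the prescribed ones. Our examples lie in an affine chart $\R^n\subset\RP^n$. For $n=2$ this forces an even number of zeroes, and in that case we always assume that the finite sets $Z_d$ have even cardinality.

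\begin{theorem}[Pathologies in every degree]\label{thm:all}
Let $n\geq2$, let $2\leq r\leq\infty$, and let $\{Z_d\}_{d\geq1}$ be smooth compact hypersurfaces in $\R^{n-1}$. There exist a definable $C^r$ hypersurface $\Gamma\subset\RP^n$ diffeomorphic to a sphere, a disk $D\subset\Gamma$, and, for every $d\geq1$, a homogeneous polynomial $p_d$ of degree $d$ which cuts out $Z_d$ on $(\Gamma,D)$.

The hypersurface $\Gamma$ is subanalytic if $r<\infty$, and is definable in $\R_{\mathrm{an},\exp}$ if $r=\infty$.
\end{theorem}

\begin{remark}
As in \cite{GKP,BLN}, we use a series with very rapidly decreasing terms, whose partial sums provide the polynomials. The new point is to place two such series on two patches of $\Gamma$. Each patch takes care of the degrees that the other one has to skip.
\end{remark}

\begin{remark}
The lack of B\'ezout bounds is an obstacle to polynomial partitioning for definable sets, see \cite{BLN,LNV}. By Theorem \ref{thm:all}, a clever choice of the degree does not restore such bounds, even for subanalytic sets.
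\end{remark}

\subsection{The analytic case}
Can the hypersurface of Theorem \ref{thm:all} be real analytic? Known results suggest that it cannot. For an entire function $f$ of finite positive order, Coman and Poletsky \cite[Theorem 1.1]{CP} proved that $p(z,f(z))$ has $O(d^2)$ zeroes in a fixed disc, for $d$ in a suitable sequence of degrees. Brudnyi \cite{Br} obtained Bernstein-type inequalities with exponent $d^{2+o(1)}$, again along a sequence, on graphs of entire functions of several variables. See also \cite{CY,Ra}.

It turns out that there is an obstruction, and that it only concerns intersections with lines. Let $Z\subset\R^{n-1}$ be a smooth compact hypersurface. Its \emph{width} is the least $w$ for which there is a $Z'$ with $(Z',\R^{n-1})\sim(Z,\R^{n-1})$ that meets every vertical line in at most $w$ points, counted with multiplicity. Here ``vertical'' means parallel to the last axis, and the multiplicity is the order of vanishing along the line of a regular equation of $Z'$.

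For example, a compact regular algebraic hypersurface of degree $d$ has width at most $d$, and a nest of $N$ concentric spheres has width $2N$. For $n\geq3$, placing hypersurfaces side by side does not increase the width beyond the largest of their widths. In particular, the width of a compact plane curve is twice the depth of its deepest nest, whatever the number of ovals.

\begin{theorem}[Analytic pathologies]\label{thm:analytic}
Let $n\geq3$ and let $\{Z_d\}$ be smooth compact hypersurfaces in $\R^{n-1}$ with
\[
\wid(Z_d)=o(d^2).
\]
Let $\Gamma_0\subset\R^n$ be any nonempty smooth compact hypersurface. There exist a compact real analytic hypersurface $\Gamma$, arbitrarily close to $\Gamma_0$ in the $C^\infty$ topology, a disk $D\subset\Gamma$, and, for every sufficiently large $d$, a homogeneous polynomial $p_d$ of degree $d$ which cuts out $Z_d$ on $(\Gamma,D)$.
\end{theorem}

The exponent $2$ is optimal in every dimension.

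\begin{theorem}[The obstruction]\label{thm:obstruction}
Let $n\geq2$, let $\Gamma\subset\RP^n$ be a real analytic hypersurface, not necessarily closed, and let $\eps>0$.
\begin{enumerate}
\item[(a)] Let $D\subset\Gamma$ be a disk. For infinitely many $d$ the following holds. If $p$ has degree at most $d$, zero is a regular value of $p|_D$, and $(Z(p)\cap D,D)\sim(Z,\R^{n-1})$ with $Z$ compact, then $\wid(Z)\leq d^{2+\eps}$.
\item[(b)] Let $\Gamma$ be compact and connected. For infinitely many $d$ the following holds. If $p$ has degree at most $d$ and $p|_\Gamma\not\equiv0$, then any two points of $\Gamma$ are joined by a path in $\Gamma$ meeting $Z(p)$ in at most $d^{2+\eps}$ points.
\end{enumerate}
\end{theorem}

Part (b) shows that, on a compact connected analytic $\Gamma$, nests of depth $d^{3}$ cannot occur in all large degrees, even if the disk may vary with $d$. So Theorem \ref{thm:all} is false in the analytic category. Also, the disk built in \cite{BLN} lies in the graph of an analytic function, so by (a) the subsequence could not have been avoided in that construction.

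Betti numbers, on the other hand, escape the obstruction as soon as $\dim\Gamma\geq2$.

\begin{corollary}[Betti numbers]\label{cor:betti}
Let $n\geq3$ and let $\{a_d\}$ be any sequence of natural numbers. Every nonempty smooth compact hypersurface of $\R^n$ can be approximated by a real analytic one $\Gamma$ with the following property. For every large $d$ there is a polynomial $p_d$ of degree $d$, with $Z(p_d)$ transversal to $\Gamma$, such that
\[
b_k(\Gamma\cap Z(p_d))\geq a_d\qquad\text{for all }0\leq k\leq n-2.
\]
For $n=2$ and $a_d=d^3$, no compact connected analytic curve has this property.
\end{corollary}

\begin{proof}
The quartic $(|x|^2+3)^2=16(x_1^2+\dots+x_{k+1}^2)$ in $\R^{n-1}$ is diffeomorphic to $S^k\times S^{n-2-k}$. Place $a_d$ copies of each of these quartics side by side. The union has width at most $4$, so Theorem \ref{thm:analytic} applies. For $n=2$, apply Theorem \ref{thm:obstruction}(b) to two points of the circle $\Gamma$ which split the zeroes evenly.
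\end{proof}

\begin{remark}
Theorem \ref{thm:obstruction} rests on a local counterpart of the estimates of \cite{CP,Br}, which we prove in full because our functions need not be entire. The use of level sets in Lemma \ref{lem:tower} is an idea from those papers. We do not decide the case left between Theorems \ref{thm:analytic} and \ref{thm:obstruction}, in which the width is not $o(d^2)$ but is at most $d^{2+o(1)}$ along a subsequence.
\end{remark}

\section{Pathologies in every degree: proof of Theorem \ref{thm:all}}

\subsection{Some basic facts}
From now on $m=n-1$. A polynomial of degree at most $d$ on $\R^n$ is the restriction of a homogeneous polynomial of degree exactly $d$. So in the two constructions it is enough to find affine polynomials of degree at most $d$. We use three standard facts of differential topology, see \cite{Hi}.
\begin{enumerate}
\item[(F1)] Let $f$ be a function on a compact manifold, with zero as a regular value and no zeroes on the boundary. Then every function $C^1$-close to $f$ has the same properties, and the two zero sets are ambient isotopic.
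\item[(F2)] If $D\subset\R^m$ is a disk and $Z\subset D$ is compact, then $(Z,D)\sim(Z,\R^m)$. (By the disk theorem we may take $D$ round, and then stretch a collar.)
\item[(F3)] A smooth compact hypersurface in $\R^m$, of even cardinality if $m=1$, is the regular zero set of a smooth function which is positive outside a compact set.
\end{enumerate}

Let $B_R\subset\R^m$ be the closed ball of radius $R$ about the origin. One polynomial can encode finitely many hypersurfaces as its level sets.

\begin{lemma}\label{lem:levels}
Given smooth compact hypersurfaces $Y_1,\dots,Y_l\subset\R^m$, there are a polynomial $h$ and regular values $c_1,\dots,c_l$ of $h|_{B_2}$ such that $h(x)>c_i$ for $\frac12\leq|x|\leq2$ and $(\{h=c_i\}\cap B_2,\R^m)\sim(Y_i,\R^m)$.
\end{lemma}

\begin{proof}
An empty $Y_i$ is obtained from a very negative $c_i$, so assume that all are nonempty. By (F3) there is a smooth $h_i:\R^m\to[0,1]$ which equals $1$ outside a compact set, vanishes on some ball, and has $Y_i$ as its regular level set $\{h_i=\frac12\}$. After translating and rescaling each $h_i$, we may assume that $h_1=1$ outside $B_{1/4}$ and that the closure of $\{h_{i+1}\neq1\}$ lies in the interior of $\{h_i=0\}$. Then $\sum_ih_i$ takes the value $c_i=l-i+\frac12$ exactly on the copy of $Y_i$, and regularly. Approximate this sum by a polynomial in $C^1(B_2)$ and use (F1).
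\end{proof}

\subsection{The construction}
Put $\psi(x)=\psi_0(|x|^2-1)$, where $\psi_0(s)=0$ for $s\leq0$, and for $s>0$
\[
\psi_0(s)=s^{r+1}\quad\text{if }r<\infty,\qquad \psi_0(s)=e^{1-1/s}\quad\text{if }r=\infty.
\]
For real entire functions $a,b$ which are small in $C^1(B_2)$, consider
\begin{equation}\label{eq:Gamma}
\Gamma=\big\{(x,y)\in B_2\times\R:\ (1+y-a(x))\,(1-y-b(x))=\psi(x)\big\}.
\end{equation}
For $a=b=0$ this is the sphere $y^2+\psi(x)=1$. By (F1), $\Gamma$ is a $C^r$ sphere. It is subanalytic if $r<\infty$, and it is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ of \cite{DMM} if $r=\infty$.

On $\Gamma$ the two factors in \eqref{eq:Gamma} have nonnegative product and positive sum, so both are nonnegative. Over $B_1$, the hypersurface consists of the \emph{lower patch} $y=-1+a(x)$ and the \emph{upper patch} $y=1-b(x)$. Let $D$ be the complement in $\Gamma$ of a small closed ball disjoint from both patches.

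\begin{proof}[Proof of Theorem \ref{thm:all}]
We define integers $N_1<N_2<\cdots$ and polynomials $h_j$, starting from $N_1=1$ and $N_2=2$. Once $N_j$ and $N_{j+1}$ are known, apply Lemma \ref{lem:levels} to the hypersurfaces $Z_d$ with $N_j\leq d<N_{j+1}$. This gives $h_j$ and values $c_d$. Then set
\[
N_{j+2}=\max\{N_{j+1}+1,\ \deg h_j\}.
\]
By (F1) there is $\delta_j\in(0,1)$ such that the conclusions of the lemma still hold for $h_j+u$ whenever $\|u\|_{C^1(B_2)}\leq\delta_j$.

Choose $\eps_j>0$, one after the other, so small that
\[
a=\sum_{j\text{ odd}}\eps_jh_j,\qquad b=\sum_{j\text{ even}}\eps_jh_j
\]
are entire and small in $C^1(B_2)$, and that, for all $j$ and all $N_j\leq d<N_{j+1}$,
\[
\sum_{i>j}\eps_i\|h_i\|_{C^1(B_2)}\leq\eps_j\delta_j,\qquad \eps_j\big(\|h_j\|_{C^1(B_2)}+|c_d|+1\big)<1 .
\]
Let $\Gamma$ be given by \eqref{eq:Gamma}.

Fix $d\geq1$ and let $N_j\leq d<N_{j+1}$. Suppose that $j$ is odd, and put
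\[
p_d(x,y)=1+y-\sum_{i<j,\ i\text{ odd}}\eps_ih_i(x)-\eps_jc_d .
\]
In this sum $i\leq j-2$, so $\deg h_i\leq N_{i+2}\leq N_j\leq d$. Hence $\deg p_d\leq d$. We can write
\[
p_d=(1+y-a)+\eps_j(h_j+u-c_d),\qquad \|u\|_{C^1(B_2)}\leq\delta_j .
\]
The first term is nonnegative on $\Gamma$, and the second is positive for $|x|\geq\frac12$. On the upper patch the first term is $2-a-b>1$, while the second is less than $1$ in absolute value. So all zeroes of $p_d$ on $\Gamma$ lie in the lower patch.

There the first term vanishes identically, and the zero set is the graph of $-1+a$ over the regular level set $\{h_j+u=c_d\}$. By (F2), $p_d$ cuts out $Z_d$ on $(\Gamma,D)$. If $j$ is even, exchange $a$ with $b$ and $y$ with $-y$.
\end{proof}

\section{Analytic pathologies: proof of Theorem \ref{thm:analytic}}

Each degree will receive its own hyperplane section of $\Gamma$, along which some polynomial vanishes to high order. A small perturbation of $\Gamma$ then turns this degenerate zero into a copy of $Z_d$.

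We write points of $\R^n$ as $(x,t,y)\in\R^{n-2}\times\R\times\R$. By (F3) and the Weierstrass approximation theorem, we may assume that $\Gamma_0$ is the regular zero set of a polynomial $F$ in a large closed ball $K$, with $F\neq0$ on $\partial K$. Choose the coordinates so that $0\in\Gamma_0$ and $\partial_yF(0)\neq0$. For a real entire function $g(x,t)$ put
\[
\Gamma(g)=\{F=g\}\cap K.
\]
There are $\eta>0$, an open ball $B\subset\R^{n-1}$ about the origin and an open interval $J$ with the following property. If $\|g\|_{C^1(K)}<\eta$, then $\Gamma(g)$ is a compact analytic hypersurface isotopic to $\Gamma_0$, and its part in $\overline B\times J$ is a graph over $\overline B$. We call such $g$ \emph{small}, and we denote by $D(g)$ the part of this graph over $B$.

\subsection{A normal form}

\begin{lemma}\label{lem:normal}
Let $Z\subset\R^{m}$ have width at most $w$, where $w\geq2$ is even. There are an even integer $e\geq w$ and a polynomial
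\[
W(x,t)=|x|^e+t^w+\sum_{|\alpha|/e+l/w<1}c_{\alpha l}\,x^\alpha t^l
\]
with zero as a regular value, such that $(Z(W),\R^m)\sim(Z,\R^m)$.
\end{lemma}

\begin{proof}
We may assume that $Z\subset\{|x|<\frac12\}$ and that $Z$ meets each vertical line at most $w$ times, with multiplicity. Let $f$ be an equation of $Z$ as in (F3).

Fix $x_0$. At a zero $t_0$ of $f(x_0,\cdot)$ of order $\mu$, the Malgrange preparation theorem \cite{Ma} writes $f$ locally as a unit times a monic polynomial of degree $\mu$ in $t$. This polynomial has smooth coefficients and equals $(t-t_0)^\mu$ at $x=x_0$. Let $W_U$ be the product of these polynomials over all the zeroes $t_0$. Since $Z$ is compact, $W_U/f$ is smooth and nowhere zero on $U\times\R$, for a small ball $U$ about $x_0$. Letting $t\to\pm\infty$, we see that $W_U/f>0$ and that $W_U$ has even degree. After multiplying by a power of $1+t^2$, the degree is $w$.

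A partition of unity in $x$ now gives $W_0=t^w+\sum_{l<w}h_l(x)t^l$ with $W_0/f$ smooth and positive everywhere. Replace the $h_l$ by close $C^1$ approximations on $\{|x|\leq2\}$ by polynomials, and call the result $W_1$. By (F1), $W_1$ is positive for $\frac12\leq|x|\leq2$, and its zero set over $\{|x|\leq\frac12\}$ is a regular copy of $Z$. For $|x|\geq2$ we have $W_1\geq-C|x|^C$, uniformly in $t$. Hence $W=W_1+|x|^e$ works for all large even $e$.
\end{proof}

\subsection{Osculating polynomials}
Let $z=(\xi,s)\in B$ and let $q(x,t,v)$ be a real polynomial. We say that $(z,q)$ \emph{osculates $g$ to order $w\geq1$} if
\[
(t-s)^w\ \text{ divides }\ q(x,t,g(x,t)),\qquad\text{and}\qquad\partial_vq(z,g(z))\neq0 .
\]
This property is unaffected if we add a multiple of $(t-s)^w$ to $g$.

By H\"older's theorem \cite{Ho}, Euler's Gamma function satisfies no nontrivial algebraic differential equation with polynomial coefficients. Let $\varphi(t)$ be a small nonzero constant multiple of its reciprocal. Then $\varphi$ is a real entire function, and neither $\varphi$ nor its sum with a polynomial satisfies such an equation. For $e\geq1$, let $\mathcal G_e$ be the set of functions $\varphi(t)+P(x,t)$, where $P$ is a real polynomial with $\deg_xP\leq e$.

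The next lemma is proved by a count in the style of Siegel's lemma. It is essential that the degree of $P$ in $t$ plays no role.

\begin{lemma}\label{lem:osc}
Let $g\in\mathcal G_e$ and $w\geq1$. There is a pair $(z,q)$ which osculates $g$ to order $w$, with $\deg q\leq18ne\sqrt w$. The coordinate $s$ of $z$ can be chosen outside any given finite set.
\end{lemma}

\begin{proof}
Put $k=\lceil\sqrt{2w}\,\rceil$. Let $E$ be the span of the monomials $t^iv^j$ with $i<2k$ and $j\leq k$, and let $N=\dim E$. We treat $s$ as a variable, and let $\K$ be the field of quotients of real entire functions of $s$. Define two $\K[x]$-linear maps
\[
\alpha:E\otimes\K[x]\to\K[x]^{2w},\qquad\beta:E\otimes\K[x]\to\K[x]^{w}.
\]
Here $\alpha(q)$ lists the first $2w$ Taylor coefficients at $t=s$ of $q(x,t,g(x,t))$, and $\beta(q)$ lists the first $w$ Taylor coefficients of $\partial_vq(x,t,g(x,t))$. The matrix entries of both maps have degree at most $ek$ in $x$.

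\emph{Step 1: the map $(\alpha,\beta)$ has rank $3w$ over $\K(x)$.} At $x=0$ its entries are universal polynomials in $s$ and in the derivatives of $\gamma=g(0,\cdot)$ at $s$. We evaluate these polynomials at $s=0$ and at the jet of $t^k$. Every polynomial in $t$ of degree less than $k^2$ has the form $q_1(t,t^k)$, with $q_1$ of degree less than $k$ in each variable. For two such polynomials $q_1,q_2$, the element $q=q_1+(v-t^k)q_2$ lies in $E$, and
\[
q(t,t^k)=q_1(t,t^k),\qquad\partial_vq(t,t^k)=\partial_vq_1(t,t^k)+q_2(t,t^k).
\]
These two expressions can be prescribed freely modulo $t^{k^2}$, and $k^2\geq2w$. So some minor of size $3w$ is a nonzero differential polynomial. By the choice of $\varphi$, it does not vanish identically on $\gamma$.

\emph{Step 2: an element of $\ker\alpha\setminus\ker\beta$ of low degree.} Let $\ell(h)=\binom{h+n-2}{n-2}$ be the number of monomials in $x$ of degree at most $h$. For $h=5nek$ we have
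\[
\ell(h+ek)\leq\Big(1+\frac1{5n}\Big)^{n-2}\ell(h)\leq\frac54\,\ell(h).
\]
Consider the elements of $E\otimes\K[x]$ of degree at most $h$ in $x$. Those in $\ker\alpha$ form a $\K$-vector space of dimension at least
\[
N\ell(h)-2w\,\ell(h+ek)\geq(N-\tfrac52w)\,\ell(h).
\]
By Step 1, an element of $\ker\alpha\cap\ker\beta$ is determined by a fixed set of $N-3w$ of its coordinates. So those in $\ker\alpha\cap\ker\beta$ form a space of dimension at most $(N-3w)\ell(h)$, which is smaller. Hence there is $q_s\in\ker\alpha\setminus\ker\beta$ of total degree at most $h+3k\leq18ne\sqrt w$ in $(x,t,v)$. After clearing denominators, its coefficients are entire in $s$.

\emph{Step 3: differentiation in $s$.} We have
\[
q_s(x,t,g)=(t-s)^{2w}U(x,t,s),\qquad\partial_vq_s(x,t,g)=(t-s)^\nu V(x,t,s),
\]
where $U,V$ are entire, $\nu<w$, and $V(x,s,s)\not\equiv0$. Put $q=\partial_s^\nu q_s$. Since $g$ does not depend on $s$, the function $q(x,t,g)$ is divisible by $(t-s)^{2w-\nu}$, and
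\[
\partial_vq(x,t,g)|_{t=s}=(-1)^\nu\nu!\,V(x,s,s).
\]
It remains to fix $(\xi,s)\in B$ with $V(\xi,s,s)\neq0$ and with $s$ outside the given finite set.
\end{proof}

\subsection{Creating one prescribed zero set}

\begin{lemma}\label{lem:plant}
Let $Z,w,e$ be as in Lemma \ref{lem:normal}. Let $g$ be small, let $(z,q)$ osculate $g$ to order $w+1$, where $z=(\xi,s)$, and let $\Pi(t)$ be a polynomial with $\Pi(s)\neq0$. Then there are polynomials $G(x,t)$, of bounded degree and with arbitrarily small coefficients, such that:
\begin{enumerate}
\item $\Pi$ divides $G$, and $\deg_xG\leq e$;
\item some polynomial of degree at most $2\deg F\deg q$ cuts out $Z$ on the pair $(\Gamma(g+G),D(g+G))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate $z$ to the origin, and choose the sign of $q$ so that $\Pi(0)\,\partial_vq(0,g(0))>0$. Let $W$ be given by Lemma \ref{lem:normal}, and put $\rho=|x|^e+t^w$. Fix $R>0$ such that $W\geq\rho/2$ wherever $\rho\geq R$. For $0<\sigma<1$ let
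\[
\tau=\sigma^{e/w}\leq\sigma,\qquad W_\sigma(x,t)=\sigma^eW(x/\sigma,t/\tau),\qquad E_\sigma=\{\rho\leq R\sigma^e\}.
\]
Then $W_\sigma\geq\rho/2$ outside $E_\sigma$, and $W_\sigma\to\rho$ coefficientwise as $\sigma\to0$. We take
\[
G=\delta\,\Pi\,W_\sigma,
\]
where $\delta>0$ is arbitrarily small but fixed, and $\sigma\to0$. Property (1) is clear.

On $\Gamma(g+G)$ the polynomial $Q=q(x,t,F(x,t,y))$ agrees with
\[
f=q(x,t,g+G)=u+b_\sigma W_\sigma,
\]
where
\[
u=q(x,t,g),\qquad b_\sigma=\delta\,\Pi\int_0^1\partial_vq(x,t,g+\lambda G)\,d\lambda .
\]
The function $u$ is divisible by $t^{w+1}$. The functions $b_\sigma$ converge in $C^1(\overline B)$ to a function whose value at the origin is $\kappa=\delta\,\Pi(0)\,\partial_vq(0,g(0))>0$. So there is a ball $B'\subset B$ about the origin on which $b_\sigma\geq\kappa/2$ and $|u|\leq\kappa t^w/8$, for all small $\sigma$. Therefore
\begin{equation}\label{eq:pos}
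f\geq\kappa\rho/8>0\quad\text{on }B'\setminus E_\sigma .
\end{equation}
The coordinates $(x/\sigma,t/\tau)$ identify $E_\sigma$ with $E_1$, and in these coordinates
\begin{equation}\label{eq:lim}
\sigma^{-e}f\longrightarrow\kappa W\quad\text{in }C^1(E_1).
\end{equation}

We still have to remove the zeroes of $Q$ far from $z$. Fix $M>0$ with $\kappa W+M>0$ on $E_1$. Write $X=(x,t,y)$, let $X_\sigma$ be the point of $D(g+G)$ over the origin, and put
\[
p=Q\,(Q+M\sigma^e)+\sigma^{2e-1}|X-X_\sigma|^2 .
\]
This polynomial has the required degree. We examine it on three parts of $\Gamma(g+G)$.

Off the part of $D(g+G)$ lying over $B'$, we have $|X-X_\sigma|\geq c$ with $c>0$ independent of $\sigma$. There $p\geq-M^2\sigma^{2e}/4+c^2\sigma^{2e-1}$, which is positive for small $\sigma$.

On the part of $D(g+G)$ over $B'\setminus E_\sigma$, we have $p>0$ by \eqref{eq:pos}.

On the part over $E_\sigma$, the function $|X-X_\sigma|^2$ is $O(\sigma^2)$ in $C^1(E_1)$, because $\tau\leq\sigma$. By \eqref{eq:lim},
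\[
\sigma^{-2e}p\longrightarrow\kappa W\,(\kappa W+M)\quad\text{in }C^1(E_1).
\]
The limit has $Z(W)$ as its regular zero set. By (F1) and (F2), $p$ cuts out $Z$ when $\sigma$ is small.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Choose even integers $w_d\geq\max\{2,\wid(Z_d)\}$ with $w_d=o(d^2)$. Call a degree $i$ \emph{admissible for $e$} if
\[
36\,ne\deg F\,\sqrt{w_i+1}\leq i .
\]
For each fixed $e$, all large $i$ are admissible. This is the only use of the hypothesis on the width.

Let $d_0$ be such that every $i\geq d_0$ is admissible for $1$. Put $e_{d_0-1}=1$ and $L_{d_0-1}=d_0-1$. For $d\geq d_0$, let $e_d$ be the larger of $e_{d-1}$ and the integer given by Lemma \ref{lem:normal} for $(Z_d,w_d)$. Choose $L_d\geq\max\{d,L_{d-1}\}$ so that every $i>L_d$ is admissible for $e_d$.

We construct small functions $g_d\in\mathcal G_{e_d}$, starting from $g_{d_0-1}=\varphi$, and pairs $(z_i,q_i)$ with $z_i=(\xi_i,s_i)$ and distinct $s_i$, such that:
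\begin{enumerate}
\item[$(*_d)$] for $d<i\leq L_d$, the pair $(z_i,q_i)$ osculates $g_d$ to order $w_i+1$, and $2\deg F\deg q_i\leq i$.
\end{enumerate}
The condition $(*_{d_0-1})$ is empty. Assume $(*_{d-1})$. The degrees $i$ with $L_{d-1}<i\leq L_d$ are admissible for $e_{d-1}$. So Lemma \ref{lem:osc}, applied to $g_{d-1}$, provides pairs $(z_i,q_i)$ for these degrees too. We now have a pair for each $i$ with $d\leq i\leq L_d$. Apply Lemma \ref{lem:plant} to $Z_d$, $g_{d-1}$, the pair $(z_d,q_d)$ and
\[
\Pi(t)=\prod_{d<i\leq L_d}(t-s_i)^{w_i+1}.
\]
We obtain a polynomial $G_d$, and we put $g_d=g_{d-1}+G_d\in\mathcal G_{e_d}$. Since $\Pi$ divides $G_d$, condition $(*_d)$ holds. We also obtain a polynomial $p_d$ of degree at most $d$ which cuts out $Z_d$ on $(\Gamma(g_d),D(g_d))$.

By (F1) there is $\eta_d>0$ such that $p_d$ still cuts out $Z_d$ on $(\Gamma(g),D(g))$ whenever $\|g-g_d\|_{C^1(K)}\leq\eta_d$. At each step we take $G_j$ so small that $|G_j|\leq2^{-j}$ on the complex ball of radius $j$, and that
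\[
\|G_j\|_{C^1(K)}\leq2^{-j}\eta_d\qquad\text{for all }d_0\leq d<j .
\]
Then $g=\lim g_d$ is entire, and $p_d$ cuts out $Z_d$ on $(\Gamma(g),D(g))$ for every $d\geq d_0$. Finally, $\varphi$ and the $G_j$ can be taken so small that $\Gamma(g)$ lies in any prescribed $C^\infty$ neighborhood of $\Gamma_0$.
\end{proof}

\section{The obstruction: proof of Theorem \ref{thm:obstruction}}

The idea is that functions with very different growth rates are linearly independent. If polynomials of every degree grew too fast along $\Gamma$, their products would span a space of too large dimension.

\subsection{Growth of holomorphic functions}
Let $f\not\equiv0$ be holomorphic on the unit polydisc of $\C^m$. For $s<0$ put $\|f\|_s=\max\{|f(z)|:|z_i|\leq e^s\}$. By Hadamard's theorem, $\log\|f\|_s$ is convex in $s$. We denote its right derivative by $\nu(f,s)$, so that
\[
(s'-s)\,\nu(f,s)\leq\log\frac{\|f\|_{s'}}{\|f\|_s}\leq(s'-s)\,\nu(f,s')\qquad(s<s'<0).
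\]
For a finite-dimensional space $A$ of such functions, put $\nu(A,s)=\sup_{0\neq f\in A}\nu(f,s)$. This is finite, because all norms on $A$ are equivalent, and it is nondecreasing in $s$.

For a plurisubharmonic function $\psi$, let $\mu_s(\psi)$ be its mean on the torus $|z_i|=e^s$. This is nondecreasing in $s$. Let $0<\delta\leq1$ and $\theta=(\delta/4)^m$. The Poisson kernel of the polydisc of radius $e^{s+\delta}$, at points of the polydisc of radius $e^s$, lies between $\theta$ and $\theta^{-1}$. Hence, on the smaller polydisc,
\begin{equation}\label{eq:poisson}
\psi\leq\theta^{-1}\mu_{s+\delta}(\psi)\ \text{ if }\psi\geq0,\qquad\psi\leq\theta\,\mu_{s+\delta}(\psi)\ \text{ if }\psi\leq0,
\end{equation}
where the sign conditions refer to the larger polydisc.

\begin{lemma}\label{lem:tower}
Let $s_i=s_0+i\delta$, with $s_4<0$. Suppose that $\nu(A,s_4)\leq a$ with $a\geq1$, and let $u$ be holomorphic with $\nu(u,s_0)\geq5\theta^{-3}a$. Then for every $k\geq1$ the sum $A'=A+Au+\dots+Au^{k-1}$ is direct, and
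\[
\nu(A',s_3)\leq5k\,\nu(u,s_4).
\]
\end{lemma}

\begin{proof}
Put $\omega=\|u\|_{s_1}$ and $T=\mu_{s_3}(\log^+|u/\omega|)$. By \eqref{eq:poisson},
\[
T\geq\theta\log(\|u\|_{s_2}/\omega)\geq\theta\delta\,\nu(u,s_0)\geq5a/\theta .
\]
For $\lambda$ on the circle $|\lambda|=\omega$, the quantity $\log(2\omega)+T-\mu_{s_3}(\log|u-\lambda|)$ is nonnegative. By Jensen's formula its mean over the circle is $\log2$. So it is at most $2\log2$ on a set $S$ which fills at least half of the circle. Since $\mu_{s_1}(\log|u-\lambda|)\leq\log(2\omega)$, we get
\[
\mu_{s_3}(\log|u-\lambda|)-\mu_{s_1}(\log|u-\lambda|)\geq T-2\log2\geq(3a+1)/\theta\qquad(\lambda\in S).
\]
If $G\not\equiv0$ is a holomorphic multiple of $u-\lambda$ with $\lambda\in S$, it follows that $\mu_{s_1}(\log|G|)\leq\log\|G\|_{s_3}-(3a+1)/\theta$. By \eqref{eq:poisson} again,
\begin{equation}\label{eq:schwarz}
\|G\|_{s_0}\leq e^{-3a-1}\|G\|_{s_3}.
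\end{equation}

Now let $f=\sum_{b<k}f_bu^b$ with $f_b\in A$, and put $f^\lambda=\sum_{b<k}f_b\lambda^b\in A$. The difference $f^\lambda-f$ is a multiple of $u-\lambda$, and $\|f^\lambda\|_{s_3}\leq e^{3a}\|f^\lambda\|_{s_0}$. For $\lambda\in S$, inequality \eqref{eq:schwarz} gives
\[
\|f^\lambda\|_{s_0}\leq2\|f\|_{s_3}+\tfrac12\|f^\lambda\|_{s_0},\qquad\text{that is,}\qquad\|f^\lambda\|_{s_0}\leq4\|f\|_{s_3}.
\]
The maximum on a circle of a polynomial of degree less than $k$ is at most $2^{k-1}$ times its geometric mean there. Hence it is at most $4^{k-1}$ times the supremum on $S$. We apply this to $\lambda\mapsto f^\lambda(z)$ for each $z$, and Cauchy's inequalities give
\[
\omega^b\|f_b\|_{s_0}\leq4^k\|f\|_{s_3}\qquad(0\leq b<k).
\]
In particular the sum is direct. Moreover,
\[
\|f\|_{s_4}\leq k\,4^k\,e^{4\delta a}\,(\|u\|_{s_4}/\omega)^k\,\|f\|_{s_3},
\]
so that $\nu(f,s_3)\leq3k/\delta+4a+3k\,\nu(u,s_4)\leq5k\,\nu(u,s_4)$.
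\end{proof}

\begin{proposition}\label{prop:growth}
Let $\phi=(\phi_0,\dots,\phi_{m+1})$ be a holomorphic map on the unit polydisc of $\C^m$, of rank $m$ at the origin, with $\sum_i\phi_i^2=1$. Let $V_d$ be the space of functions $p\circ\phi$ with $\deg p\leq d$. For all $s_*<0$ and $\eps>0$, there are infinitely many $d$ with $\nu(V_d,s_*)\leq d^{2+\eps}$.
\end{proposition}

\begin{proof}
Suppose that $\nu(V_d,s_*)>d^{2+\eps}$ for all large $d$. Constants $C$ will depend only on $\phi$, $s_*$ and $\eps$. The relation $\sum_i\phi_i^2=1$ gives $\dim V_d\leq Cd^{m+1}$.

\emph{Step 1: choice of a radius.} This is the argument of Borel's growth lemma. For large $l$ and $i\geq l$, the set of $s\in[s_*,s_*/4]$ with $2^i\leq\nu(V_{2^l},s)<2^{i+1}$ is an interval, and these intervals cover $[s_*,s_*/4]$. Discard the points within $i^{-3}$ of the right endpoint of the $i$-th one. The discarded set has measure $O(l^{-2})$. By the Borel--Cantelli lemma, some $s\in(s_*,s_*/2)$ is discarded for only finitely many $l$. Fix this $s$ and put $N(d)=\nu(V_d,s)$. For every large power of two $d$,
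\begin{equation}\label{eq:borel}
\nu\big(V_d,\ s+(\log_2N(d))^{-3}\big)\leq2N(d).
\end{equation}
Also $N(Ld)\geq L\,N(d)$ for every integer $L\geq1$, since $\nu(f^L,s)=L\,\nu(f,s)$.

\emph{Step 2: choice of degrees.} Fix $\eta>0$ with $(m+1)\eta<\eps/(2+\eps)$. Let $d_1$ be a large power of two, put $T=N(d_1)$, and let $L$ be the power of two in $[T^\eta,2T^\eta)$. Put $d_i=L^{i-1}d_1$ and $N_i=N(d_i)$. Let $j\geq1$ be the least index with
\[
N_{j+1}/N_j\geq T/d_j .
\]
It exists because $N_{i+1}/N_i\geq L$. We have $d_j\leq T$. Indeed, this is clear if $j=1$, and otherwise $L\leq N_j/N_{j-1}<T/d_{j-1}$. Consequently $j\leq1+1/\eta$, and $T\leq N_i\leq T^j$ for $i\leq j$.

Put $\delta=(\log T)^{-4}$, $\theta=(\delta/4)^m$, $\Lambda=\theta^{-4}$ and $\sigma_i=s+(j+4-i)\delta$. For $T$ large we have $\Lambda\leq L$, and \eqref{eq:borel} gives
\begin{equation}\label{eq:outer}
\nu(V_{d_i},\sigma_0)\leq2N_i\qquad(1\leq i\leq j).
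\end{equation}
For $1\leq i\leq j+1$, choose $u_i\in V_{d_i}$ with $\nu(u_i,s)\geq N_i/2$.

\emph{Step 3: a large space of polynomials.} Choose $m$ components of $\phi$ whose differentials at the origin are independent. Let $A_0$ be the space of polynomials in them of degree at most $T/\Lambda$. Then $\dim A_0\geq(T/\Lambda)^m/m!$. These components map the polydisc of radius $e^{s_*}$ onto a set containing a ball, and they are bounded on the polydisc of radius $e^{s_*/8}$. So $\|f\|_{s_*/8}\leq C^{T/\Lambda}\|f\|_{s_*}$ for $f\in A_0$, and $\nu(A_0,\sigma_0)\leq CT/\Lambda$.

For $1\leq i\leq j+1$ define $A_i=\sum_{b<k_i}A_{i-1}u_i^b$, where
\[
k_i=\Big\lceil\frac{N_{i+1}}{\Lambda N_i}\Big\rceil\ \ (i<j),\qquad k_j=\Big\lceil\frac{T}{\Lambda d_j}\Big\rceil,\qquad k_{j+1}=\Big\lceil\frac{T}{d_j}\Big\rceil .
\]
Note that $k_i\leq2N_{i+1}/(\Lambda N_i)$ for all $i\leq j$. We claim that these sums are direct, and that, with $C\geq20$,
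\[
\nu(A_i,\sigma_i)\leq CN_{i+1}/\Lambda\qquad(0\leq i\leq j).
\]
The bound holds for $i=0$. Suppose that it holds for $i-1$, where $i\leq j+1$. We apply Lemma \ref{lem:tower} with $s_4=\sigma_{i-1}$ and $a=CN_i/\Lambda$. This is allowed because $s_0\geq s$ and $5\theta^{-3}a=5C\theta N_i\leq N_i/2$ for $T$ large. So the sum defining $A_i$ is direct. If $i\leq j$, then by \eqref{eq:outer} also $\nu(A_i,\sigma_i)\leq10k_iN_i\leq20N_{i+1}/\Lambda$. This proves the claim.

\emph{Step 4: counting dimensions.} By the choice of $j$, we have $(k_i-1)d_i\leq T$ for $i\leq j$, and $(k_{j+1}-1)d_{j+1}\leq TL$. So $A_{j+1}$ consists of polynomials in $\phi$ of degree at most $CTL$, and
\[
\frac{T^{m+1}}{m!\,\Lambda^{m+j}}\cdot\frac{N_j}{d_j^2}\ \leq\ \dim A_0\cdot\prod_{i=1}^{j+1}k_i\ =\ \dim A_{j+1}\ \leq\ C(TL)^{m+1}.
\]
Thus $N_j/d_j^2\leq T^{(m+1)\eta}(\log T)^C$. On the other hand, $N_j>d_j^{2+\eps}$ and $N_j\geq T$ give $N_j/d_j^2\geq T^{\eps/(2+\eps)}$. For $T$ large this contradicts the choice of $\eta$.
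\end{proof}

\subsection{Counting zeroes on segments}
Let $I=[-1,1]$.

\begin{proposition}\label{prop:segments}
Let $\phi$ be a real analytic map from a neighborhood of $I^m$ to the unit sphere $S^n\subset\R^{n+1}$, of rank $m$ at the origin, and let $\eps>0$. For infinitely many $d$ the following holds. If $\deg p\leq d$ and $f=p\circ\phi\not\equiv0$, then there is $x_0\in[\frac12,1]^m$ such that $f$ has at most $d^{2+\eps}$ zeroes, counted with multiplicity, on every segment in $I^m$ starting at $x_0$.
\end{proposition}

\begin{proof}
The map $\phi$ extends holomorphically to $\Omega^m$, for some bounded convex neighborhood $\Omega\subset\C$ of $I$. Identify $\Omega$ with the unit disc by a conformal map fixing $0$. Choose $s_1<s_2<0$ so that $I$ lies inside the disc of radius $e^{s_1}$. By Proposition \ref{prop:growth}, for infinitely many $d$ we have, for all $f\in V_d$,
\[
\|f\|_{s_2}\leq e^{CN}\|f\|_{s_1},\qquad N=d^{2+\eps/2}.
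\]
Let $x_0$ be a point where $|f|$ attains its maximum on $[\frac12,1]^m$. The two-constants theorem, applied in one variable at a time, gives $\|f\|_{s_1}\leq|f(x_0)|^\gamma\|f\|_{s_2}^{1-\gamma}$ with $\gamma>0$ independent of $f$. Hence $\|f\|_{s_2}\leq e^{CN/\gamma}|f(x_0)|$.

For $x\in I^m$, the function $\zeta\mapsto f(x_0+\zeta(x-x_0))$ is holomorphic and bounded by $\|f\|_{s_2}$ on a fixed convex neighborhood of $[0,1]$ in $\C$. By Jensen's formula it has $O(N)$ zeroes in $[0,1]$. This is at most $d^{2+\eps}$ when $d$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
A map from a cube to $\RP^n$ lifts to $S^n$, so Proposition \ref{prop:segments} applies to analytic maps from $I^m$ to $\Gamma$ of rank $m$ at the origin.

(a) There is a smooth embedding of a neighborhood of $I^m$ into $\Gamma$ which takes $\{|x|<\frac14\}$ onto $D$. Approximate its lift by a polynomial map, and compose with the analytic nearest point retraction onto the lift of $\Gamma$. This gives an analytic embedding $\phi$ of $I^m$ into $\Gamma$ with $\overline D\subset\phi(\{|x|<\frac13\})$.

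Let $d$ and $x_0$ be given by Proposition \ref{prop:segments}. The hyperplane through $x_0$ orthogonal to the first axis misses the ball $B_{1/3}$. Take a projective transformation which sends this hyperplane to infinity and the lines through $x_0$ to vertical lines. It embeds $B_{1/3}$ in $\R^m$. Let $Z'$ be the image of $\phi^{-1}(Z(p)\cap D)$. By (F2), $(Z',\R^m)\sim(Z,\R^m)$. By the proposition, $Z'$ meets each vertical line at most $d^{2+\eps}$ times, with multiplicity.

(b) The metric induced on $\Gamma$ is analytic, and so is its exponential map at a point $o\in\Gamma$. By the Hopf--Rinow theorem, $\phi(x)=\exp_o(Rx)$ maps $I^m$ onto $\Gamma$ when $R$ is large. Apply Proposition \ref{prop:segments} with $\eps/2$ in place of $\eps$. Any two points of $\Gamma$ are joined by the image of two segments starting at $x_0$. This path meets $Z(p)$ in at most $2d^{2+\eps/2}$ points, which is at most $d^{2+\eps}$ when $d$ is large.
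\end{proof}

\end{document}
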